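\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathfrak N}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}

\title{Sharp bounds on the combinatorial complexity of convex sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every strictly convex sequence $\{b_i\}_{i=1}^N$ and every
$d\ge4$, the equation
\[ b_{i_1}+\dots+b_{i_d}=b_{i_{d+1}}+\dots+b_{i_{2d}} \]
has $O(N^{2d-2})$ solutions. This is optimal up to the constant. For $d=3$ we
obtain $O(N^4\log N)$. For $d=2$ we show, up to logarithmic factors, that there
are at most $N^{22/9}$ solutions and at least $N^{13/8}$ distinct sums,
improving the exponents $123/50$ and $8/5$. The proofs rest on a weak-type
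$L^6$ estimate and on counting triangles with one short side.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\{b_i\}_{i=1}^N$ be a strictly convex sequence of real numbers, meaning
that the gaps $b_{i+1}-b_i$ increase strictly. We study the number $\N_d$ of
solutions of
\begin{equation}\label{eq}
b_{i_1}+\dots+b_{i_d}=b_{i_{d+1}}+\dots+b_{i_{2d}},
\end{equation}
together with the set $\C_d$ of values taken by its left-hand side.

The squares $b_i=i^2$ limit what can be true. For them $|\C_d|\le dN^2$, so
$\N_d\ge N^{2d-2}/d$ by the Cauchy--Schwarz inequality. Iosevich, Rudnev and
Ten \cite{IRT03} conjectured that every strictly convex sequence
satisfies\footnote{We write $a\lesssim b$ if $a\le Cb$, with $C$ depending at
most on fixed exponents such as $d$, and never on the sequence. We write
$a\lessapprox b$ if $a\le C_\epsilon N^\epsilon b$ for every $\epsilon>0$.
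Throughout, $L=\log_2(2N)$, $e(y)=e^{2\pi iy}$, and integrals are over
$\mathbb R/\Z$. Bars denote the cardinality of a finite set or the measure of
a subset of $\mathbb R/\Z$.} $\N_d\lessapprox N^{2d-2}$. Using a weighted
Szemer\'edi--Trotter theorem, they proved
\[ \N_d\lesssim N^{2d-2+2^{-d+1}}. \]
The case $d=2$ of this bound is due to Konyagin and to Garaev \cite{Ga00}.

For $d\ge3$ the conjecture follows from the recent theorem of Cushman, Demeter
and Wu \cite{CDW26} on the three-fold energy of points on a convex curve. Their
proof is an induction on scales and loses a factor $N^\epsilon$. Sharper
estimates for arithmetic point sets on the parabola and the circle appear in
\cite{LY26} and \cite{XZ26}, but these do not cover general convex sequences.

The case $d=2$ is open. Shkredov \cite{Sh13} lowered the exponent from $5/2$
to $32/13$. To our knowledge, the best bounds so far are
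\[ \N_2\lessapprox N^{123/50},\qquad |\C_2|\gtrapprox N^{8/5}. \]
The first is due to Bloom \cite{Bl25}, and the second is proved in
\cite{CDW26}.

In this paper we remove the factor $N^\epsilon$ for $d\ge4$, replace it by one
logarithm for $d=3$, and improve both exponents for $d=2$.

\subsection*{Statement of results}
Define the weight $\nu_d(c)$ of $c\in\C_d$ as the number of tuples
$(i_1,\dots,i_d)$ with $b_{i_1}+\dots+b_{i_d}=c$. Thus $\sum\nu_d=N^d$ and
$\sum\nu_d^2=\N_d$. List $\C_d=\{c_1,c_2,\dots\}$ in order of non-increasing
weight.

\begin{theorem}\label{main}
Let $\{b_i\}_{i=1}^N$ be a strictly convex sequence of real numbers.
For $d\ge4$,
\begin{equation}\label{d4}
|\C_d|\gtrsim N^2,\qquad \nu_d(c_t)\lesssim N^{d-4/3}\,t^{-1/3},\qquad
\N_d\lesssim N^{2d-2}.
\end{equation}
For $d=3$,
\begin{equation}\label{d3}
|\C_3|\gtrsim N^2L^{-1},\qquad \N_3\lesssim N^4L.
\end{equation}
For $d=2$,
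\begin{equation}\label{d2}
|\C_2|\gtrsim N^{13/8}L^{-17/8},\qquad \N_2\lesssim N^{22/9}L^{2/9}.
\end{equation}
\end{theorem}

\begin{remark}
The estimates \eqref{d4} are the sharp forms of the three estimates in
\cite[Theorem 1]{IRT03}. The squares show that none of the powers of $N$ can
be improved; for the middle estimate, sum over $t\le dN^2$. They also show that
\eqref{d3} is sharp up to the factor $L$. The estimates \eqref{d2} fall short
of the conjectured exponent $2$.
\end{remark}

The case $d\ge3$ comes from the following bound for trigonometric polynomials.

\begin{theorem}\label{weak}
Let $\{b_i\}_{i=1}^N$ be a strictly convex sequence of integers, and let
$F(y)=\sum_i e(b_iy)$. Then for all $\lambda>0$,
\[ |\{y:|F(y)|>\lambda\}|\lesssim N^4\lambda^{-6}. \]
Consequently $\int|F|^6\lesssim N^4L$, and $\int|F|^p\lesssim N^{p-2}$ for
every real $p>6$.
\end{theorem}

\begin{remark}
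Several ingredients are borrowed. We cut the sequence into blocks of
consecutive terms, as in \cite{CDW26}. Separating the square function from its
mean, and pruning it where it is large, come from the high--low method of Guth,
Maldague and Wang \cite{GMW24}. That method was applied to a class of convex
sequences in \cite{FGM21}. Here one pruning step is enough, at a scale chosen
according to $\lambda$, and this is why nothing is lost.

Lemma \ref{cells} is a local form of Garaev's gap argument \cite{Ga00}; see
also \cite{BHR22}. Counting triples by their differences or sums and applying
the Cauchy--Schwarz inequality is the method of \cite{SS11}, \cite{Sh13} and
\cite{RS22}. It was combined with a sixth moment bound in \cite{CDW26}. The new
point for $d=2$ is to confine two vertices of the triple to one block, which
caps the multiplicity of their difference.
\end{remark}

\section{Blocks and incidences}

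It is enough to prove Theorem \ref{main} for integer sequences. To see this,
choose a basis of the $\mathbb Q$-span of the $b_i$, replace its elements by
nearby rationals, and extend linearly. If the approximation is close enough,
then each of the finitely many integer combinations $\sum n_ib_i$ with
$\sum|n_i|\le2d$ remains positive, negative or zero as before. So convexity and
the solutions of \eqref{eq} are preserved, and we may clear denominators. From
now on the $b_i$ are integers, so that $\N_d=\int|F|^{2d}$.

A strictly convex sequence is a decreasing run followed by an increasing run.
Read backwards, the first run is also increasing and strictly convex. Call an
increasing strictly convex sequence of integers \emph{balanced} if all its gaps
lie in $[\delta,2\delta]$ for some positive integer $\delta$. We identify such
a sequence with its set of values. For a finite set $\theta\subset\Z$ put
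$F_\theta(y)=\sum_{b\in\theta}e(by)$. The next result, proved in the Appendix,
reduces our upper bounds to the balanced case.

\begin{theorem}\label{red}
Let $X$ be $L^4$ or $L^{6,\infty}$, let $\gamma>1/2$, and let $A\ge1$. Suppose
that $\|F_\B\|_X\le A|\B|^\gamma$ for every balanced $\B$ with at most $N$
terms. Then $\|F\|_X\lesssim AN^\gamma$ for every strictly convex sequence of
$N$ integers.
\end{theorem}

Unless we say otherwise, $\B=\{b_1<\dots<b_N\}$ is now balanced and $F=F_\B$.

A \emph{scale} is a power of two $H$ with $1\le H\le2N$. Given $H$, cut $\B$
from the left into \emph{blocks} $\theta$ of $H$ consecutive terms, the last
of which may be shorter. The number of blocks is $K\le2N/H$. At the largest
scale, which we call the \emph{top scale}, there is only one block.

Write $b\sim c$ if $b$ and $c$ are distinct elements of the same block. Put
\[ r(x)=|\{(b,c)\in\B^2:b-c=x\}|,\qquad r_H(x)=|\{(b,c):b\sim c,\ b-c=x\}|. \]
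Both functions are even, and $\sum r^2=\N_2$. Define the square function
\[ g_H(y)=\sum_\theta|F_\theta(y)|^2=N+\sum_xr_H(x)e(xy). \]
By the Cauchy--Schwarz inequality, $|F|^2\le Kg_H$ and $g_H\le NH$.

Convexity is used through one fact: for fixed $q\ge1$, the difference
$b_{j+q}-b_j$ is strictly increasing in $j$. Hence $r_H(x)\le H$. Since also
$\sum r_H\le NH$, Parseval's identity gives
\begin{equation}\label{L2}
\int(g_H-N)^2=\sum_xr_H(x)^2\le NH^2.
\end{equation}

For $x\in\Z$ and blocks $\theta,\theta'$, define the \emph{cell}
$\kappa=\{b\in\theta:b+x\in\theta'\}$. We regard cells as indexed by
$(x,\theta,\theta')$, and write $x_\kappa=x$. The cells belonging to a given
$x$ partition the set $\B\cap(\B-x)$, which has $r(x)$ elements. At most $2K$
of them are non-empty, because the blocks containing $b$ and $b+x$ both move to
the right as $b$ increases.

\begin{lemma}\label{cells}
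For every integer $\mu\ge2$, the number of cells with at least $\mu$ elements
is $\lesssim NH^2\mu^{-3}$.
\end{lemma}

\begin{proof}
In such a cell choose $b_{i_1}<\dots<b_{i_\mu}$, and write
$b_{i_l}+x=b_{j_l}$. The steps $p_l=i_{l+1}-i_l$ and $q_l=j_{l+1}-j_l$ are
positive, and $\sum_l(p_l+q_l)\le2H$. So at least $(\mu-1)/2$ values of $l$
satisfy $p_l+q_l\le4H/(\mu-1)$. By convexity, the triple $(i_l,p_l,q_l)$
determines $j_l$ through the equation
\[ b_{j_l+q_l}-b_{j_l}=b_{i_l+p_l}-b_{i_l}. \]
It therefore determines $x$ and the cell. There are at most
$16NH^2/(\mu-1)^2$ such triples, and the lemma follows.
\end{proof}

Summing over dyadic values of $\mu$ gives
\begin{equation}\label{cubes}
\sum_{|\kappa|\ge2}|\kappa|^3\lesssim NH^2L.
\end{equation}
At the top scale the cells are the sets $\B\cap(\B-x)$. Using also
$\sum r=N^2$, we recover the known estimates
\begin{equation}\label{known}
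|\{x:r(x)\ge\mu\}|\lesssim N^3\mu^{-3}\quad(\mu\ge1),\qquad
\sum_xr(x)^3\lesssim N^3L,\qquad \N_2\lesssim N^{5/2}.
\end{equation}
For the last one, split $\sum r^2$ at $r=\sqrt N$.

\section{Proof of Theorems \ref{main} and \ref{weak}}

The argument depends on two lemmas, whose proofs are given in Section 4.

\subsection*{The case $d\ge3$}

\begin{lemma}\label{prune}
Let $\B$ be balanced, let $H$ be a scale, and let $s\ge72N$. Then
\[ \int_{\{g_H>s\}}g_H\lesssim\Big(\frac{NH}{s}\Big)^2. \]
\end{lemma}

At the top scale $g_H=|F|^2$, so the lemma gives
\[ \int_{\{|F|>\lambda\}}|F|^2\lesssim N^4\lambda^{-4} \]
for $\lambda^2\ge72N$. For smaller $\lambda$ this follows from $\int|F|^2=N$.
Thus $\|F\|_{L^{6,\infty}}\lesssim N^{2/3}$ for balanced sequences. By Theorem
\ref{red} the same holds for all strictly convex integer sequences, which is
the first assertion of Theorem \ref{weak}. The moment bounds follow by
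integrating over $1\le\lambda\le N$.

Taking $p=2d$ gives the bounds for $\N_d$ in \eqref{d4} and \eqref{d3}. The
bounds for $|\C_d|$ then follow from $|\C_d|\,\N_d\ge N^{2d}$.

It remains to bound the weights when $d\ge4$. Let
$\phi(y)=\sum_{l\le t}e(c_ly)$, so that $\|\phi\|_\infty=t$ and
$\|\phi\|_2=t^{1/2}$. For any $\lambda>0$, Theorem \ref{weak} gives
\[ \int_{\{|F|>\lambda\}}|F|^4\lesssim N^4\lambda^{-2},\qquad
\int_{\{|F|\le\lambda\}}|F|^8\lesssim N^4\lambda^2. \]
Therefore
\[ t\,\nu_d(c_t)\le\int F^d\,\overline\phi\le N^{d-4}\int|F|^4|\phi|
\lesssim N^{d-4}\big(tN^4\lambda^{-2}+t^{1/2}N^2\lambda\big). \]
The choice $\lambda^3=N^2t^{1/2}$ completes the proof of \eqref{d4}.

\subsection*{The case $d=2$: the number of solutions}

\begin{lemma}\label{tri}
Let $\B$ be balanced, let $H\ge\sqrt N$ be a scale, and let $w$ be an even
function with $0\le w\le r_H$. Fix a sign $\pm$. Suppose that every element of
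$S\subset\Z$ has at least $\Delta>0$ representations as $a\pm b$ with
$a,b\in\B$. Then
\[ \T:=\sum_{a\in\B}\ \sum_{b\sim c}1_S(a\pm b)\,1_S(a\pm c)\,w(b-c)
\lesssim N^{5/2}H\,\|w\|_\infty^{1/2}\,\Delta^{-1}L. \]
\end{lemma}

Let $\B$ be balanced. For $\Delta=1,2,4,\dots$ put
\[ D=\{x:\Delta\le r(x)<2\Delta\},\qquad\rho=\rho_\Delta=|D|\Delta^2N^{-2}. \]
Then $\N_2\le4N^2\sum_\Delta\rho_\Delta$. By \eqref{known} we have
$\rho\lesssim N/\Delta$ and $\rho\lesssim\sqrt N$. We claim that also
\begin{equation}\label{claim}
\rho\lesssim(N\Delta L)^{2/7}.
\end{equation}

We may assume $\rho\ge8$. Let $H$ be the least power of two with
$H\ge\max(\sqrt N,\,8N/\rho)$. Then $H$ is a scale, $H\lesssim N/\rho$, and
$2K\le\rho/2$. For $a\in\B$ and $x\in D$ let
\[ W(a,x)=\{b\in\B:\ b+x\in\B,\ a-b\in D\}. \]
Put $n(b)=|\B\cap(b+D)|$, so that $\sum_{b\in\B}n(b)\ge|D|\Delta$. By the
Cauchy--Schwarz inequality,
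\[ \sum_{a\in\B}\sum_{x\in D}|W(a,x)|=\sum_{b\in\B}n(b)^2
\ge\frac{|D|^2\Delta^2}{N}=N|D|\rho. \]

The set $W(a,x)$ meets at most $\rho/2$ of the cells belonging to $x$. So it
contains at least $|W(a,x)|-\rho/2$ ordered pairs of distinct elements lying in
a common cell. Summing over $a$ and $x$, we find at least $N|D|\rho/2$
quadruples $(a,x,b,c)$ such that
\[ a-b\in D,\qquad a-c\in D,\qquad b\sim c,\qquad b+x\sim c+x. \]
Given $(a,b,c)$, the last condition leaves at most $r_H(b-c)$ choices for $x$.

Apply Lemma \ref{tri} with the minus sign, $S=D$ and $w=r_H$. Since
$r_H\le H$,
\[ \frac{N^3\rho^2}{2\Delta^2}=\frac{N|D|\rho}{2}\le\T
\lesssim N^{5/2}H^{3/2}\Delta^{-1}L\lesssim N^4\rho^{-3/2}\Delta^{-1}L. \]
This is \eqref{claim}.

Now use \eqref{claim} for $\Delta\le N^{5/9}L^{-2/9}$, and
$\rho\lesssim N/\Delta$ for larger $\Delta$. Both sums are geometric, and we
obtain $\N_2\lesssim N^{22/9}L^{2/9}$ for balanced sequences. Theorem
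\ref{red}, with $X=L^4$, $\gamma=11/18$ and $A$ a constant multiple of
$L^{1/18}$, extends this to all strictly convex sequences.

\subsection*{The case $d=2$: the sumset}

We may assume that $N$ is large. First let $\B$ be balanced, and now write
$|\C_2|=N^2/\rho$. Put $S=\{c:\nu_2(c)\ge\rho/16\}$. At most $N^2/16$ pairs
$(a,b)\in\B^2$ have $a+b\notin S$.

Let $\B'$ be the set of $b\in\B$ such that $a+b\notin S$ for at most $N/4$
elements $a\in\B$. Then $|\B'|\ge3N/4$. Moreover, for any $b,c\in\B'$ there
are at least $N/2$ elements $a\in\B$ with $a+b,\,a+c\in S$. So for any $H$ and
$w$ allowed in Lemma \ref{tri}, that lemma with the plus sign gives
\begin{equation}\label{sumtri}
\sum_{\substack{b,c\in\B'\\ b\sim c}}w(b-c)
\lesssim N^{3/2}H\,\|w\|_\infty^{1/2}\,\rho^{-1}L.
\end{equation}

Let $r'(x)=|\B'\cap(\B'-x)|$. The sum $\sum r'^2$ counts the solutions of
$a+b=a'+b'$ in $\B'$, so
\begin{equation}\label{low}
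\sum_xr'(x)^2\ge|\B'|^4/|\C_2|\ge N^2\rho/4.
\end{equation}
We split this sum at $r'=8\sqrt N$.

For the small values, take the top scale and $w=r'\,1_{\{r'\le8\sqrt N\}}$.
Since $N$ is large, $w(0)=0$, and hence $w\le r_H$. Then \eqref{sumtri} reads
\[ \sum_{r'(x)\le8\sqrt N}r'(x)^2\lesssim N^{11/4}\rho^{-1}L. \]

For the large values, take the scale with $\sqrt N\le H<2\sqrt N$. The set
$\B'\cap(\B'-x)$ meets at most $4\sqrt N$ of the cells belonging to $x$. If
$r'(x)>8\sqrt N$, the number of ordered pairs of distinct elements of this set
lying in a common cell is at least
\[ \frac{r'(x)^2}{4\sqrt N}-r'(x)\ge\frac{r'(x)^2}{8\sqrt N}. \]
As before, each pair $b\sim c$ arises from at most $r_H(b-c)$ values of $x$.
By \eqref{sumtri} with $w=r_H$,
\[ \sum_{r'(x)>8\sqrt N}r'(x)^2
\le8\sqrt N\sum_{\substack{b,c\in\B'\\ b\sim c}}r_H(b-c)
\lesssim N^{11/4}\rho^{-1}L. \]
Comparison with \eqref{low} gives $\rho^2\lesssim N^{3/4}L$. Thus
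$|\C_2|\gtrsim N^{13/8}L^{-1/2}$ for balanced sequences.

For a general sequence, pass to the longer monotone run, and so assume that the
sequence is increasing. Let $\delta_i=b_{i+1}-b_i$ and
$n=\lfloor N/4\rfloor$. If $\delta_{3n}>N\delta_n$, then
$\delta_{3n}>b_n-b_1$. In that case the $n^2$ sums $b_i+b_j$ with $i\le n$ and
$3n<j\le4n$ are distinct, and we are done. Otherwise the gaps
$\delta_n,\dots,\delta_{3n}$ lie in at most $L$ of the ranges
$[2^j\delta_n,2^{j+1}\delta_n)$. The sequence then contains a balanced run of
$\gtrsim N/L$ terms, and so
\[ |\C_2|\gtrsim(N/L)^{13/8}L^{-1/2}=N^{13/8}L^{-17/8}. \]
This completes the proof of Theorem \ref{main}.

\section{Proof of Lemmas \ref{prune} and \ref{tri}}

\begin{proof}[Proof of Lemma \ref{prune}]
Since $g_H\le NH$, we may assume $s\le NH$. Let $h$ be the least power of two
with $h\ge72NH/s$. Then $h\le H$ and $h\le144NH/s$. Write $\theta$ for the
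blocks at scale $h$ and $\Theta$ for those at scale $H$. Each $\Theta$ is a
union of at most $H/h$ blocks $\theta$.

Let $\Omega=\{g_h>2N\}$. On $\Omega$ we have
$g_h\le2(g_h-N)\le2(g_h-N)^2/N$. So by \eqref{L2},
\begin{equation}\label{omega}
\int_\Omega g_h\le2h^2.
\end{equation}

Let $V$ be the de la Vall\'ee Poussin kernel with
\[ \widehat V(k)=1\ \text{ for }|k|\le2\delta h,\qquad
\widehat V(k)=0\ \text{ for }|k|\ge4\delta h,\qquad
0\le\widehat V\le1,\qquad\|V\|_1\le3. \]
Put $V_\theta(y)=e(y\min\theta)V(y)$. Each $\theta$ has diameter less than
$2\delta h$, so $F_\theta=V_\theta*F_\theta$. The numbers $\min\theta$ are at
least $\delta h$ apart, so each integer lies in the spectrum of at most $8$ of
the kernels $V_\theta$.

Decompose $F_\Theta=P_\Theta+Q_\Theta$, where
\[ P_\Theta=\sum_{\theta\subset\Theta}V_\theta*(F_\theta1_{\Omega^c}),\qquad
Q_\Theta=\sum_{\theta\subset\Theta}V_\theta*(F_\theta1_\Omega). \]
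All the kernels have the same modulus $|V|$. The Minkowski and Cauchy--Schwarz
inequalities therefore give, at every point,
\[ \Big(\sum_\Theta|P_\Theta|^2\Big)^{1/2}
\le|V|*\Big(\frac Hh\,g_h1_{\Omega^c}\Big)^{1/2}
\le3\Big(\frac{2NH}h\Big)^{1/2}\le\frac{\sqrt s}2. \]
By the triangle inequality in $\ell^2$, it follows that
$g_H\le4\sum_\Theta|Q_\Theta|^2$ wherever $g_H>s$. Parseval's identity, the
bounded overlap of the spectra, and \eqref{omega} now yield
\[ \int_{\{g_H>s\}}g_H\le4\sum_\Theta\int|Q_\Theta|^2
\le32\int_\Omega g_h\le64h^2.\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma \ref{tri}]
We first show that
\begin{equation}\label{mixed}
\int|F|^4g_H\lesssim N^3HL.
\end{equation}
The set where $g_H\le72N$ contributes at most $72N\,\N_2$. This is
$\lesssim N^3H$ by \eqref{known}, because $H\ge\sqrt N$.

Put $\psi=(g_H-N)^2$. Where $g_H>72N$, we have
\[ |F|^4g_H\le K|F|^2g_H^2\le4K|F|^2\psi. \]
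The function $\psi$ is non-negative, with spectrum in
$[-4\delta H,4\delta H]$. If at least four blocks lie between $\theta$ and
$\theta'$, then their elements differ by more than $4\delta H$, and so
$\int F_\theta\overline{F_{\theta'}}\,\psi=0$. For the other pairs use
$2|F_\theta F_{\theta'}|\le|F_\theta|^2+|F_{\theta'}|^2$. This gives
\[ \int|F|^2\psi\le9\int g_H\psi
\lesssim N\int\psi+\int_{\{g_H>72N\}}g_H^3. \]
The first term on the right is at most $N^2H^2$, by \eqref{L2}. For the second,
Lemma \ref{prune} shows that each range $s<g_H\le2s$ with $s\ge72N$ contributes
$\lesssim N^2H^2$. At most $L$ dyadic ranges occur, since $g_H\le NH$.
Multiplying by $4K\le8N/H$ proves \eqref{mixed}.

Now let $m(u,v)$ be the number of triples $(a,b,c)\in\B^3$ with
\[ b\sim c,\qquad a\pm b=u,\qquad a\pm c=v. \]
Since $w$ is even, $\T=\sum_{u,v\in S}m(u,v)\,w(u-v)$. Hence
\begin{equation}\label{cs}
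\T^2\le\sum_{u,v}m(u,v)^2\cdot\sum_{u,v\in S}w(u-v)^2.
\end{equation}

Two triples with the same $(u,v)$ have the form $(a,b,c)$ and
$(a\mp x,\,b+x,\,c+x)$. Here $b$ and $c$ are distinct elements of one cell
belonging to $x$, and there are $r(x)$ choices for $a$. Each $x$ has at most
$2K$ non-empty cells. So H\"older's inequality, \eqref{cubes} and
\eqref{known} give
\[ \sum_{u,v}m(u,v)^2\le\sum_{|\kappa|\ge2}r(x_\kappa)|\kappa|^2
\le\Big(2K\sum_xr(x)^3\Big)^{1/3}
\Big(\sum_{|\kappa|\ge2}|\kappa|^3\Big)^{2/3}\lesssim N^2HL. \]

For the second factor in \eqref{cs}, let $R(u)$ be the number of
representations $u=a\pm b$. Then $R\ge\Delta$ on $S$, and
$|\sum_uR(u)e(uy)|=|F(y)|^2$. By \eqref{mixed},
\begin{align*}
\sum_{u,v\in S}w(u-v)^2
&\le\frac{\|w\|_\infty}{\Delta^2}\sum_{u,v}R(u)R(v)\,r_H(u-v)\\
&=\frac{\|w\|_\infty}{\Delta^2}\int|F|^4(g_H-N)
\lesssim\frac{\|w\|_\infty}{\Delta^2}\,N^3HL.
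\end{align*}
Substituting both bounds into \eqref{cs} proves the lemma.
\end{proof}

\section{Large values and the remaining cases}

We have neither proved nor disproved the conjecture $\N_2\lessapprox N^2$, and
we do not know whether the logarithm in \eqref{d3} is needed. Both questions
are tied to the exponent $6$ in Theorem \ref{weak}. Suppose that, for some
$4<p<6$, all strictly convex integer sequences satisfied
\[ |\{|F|>\lambda\}|\lesssim N^{p-2}\lambda^{-p}. \]
Integration would then give $\N_3\lesssim N^4$. Splitting $\int|F|^4$ at
$|F|=N^{(p-3)/(p-2)}$, and using $\int|F|^2=N$ below that level, would give
$\N_2\lesssim N^{3-2/(p-2)}$. Conversely, the conjecture implies such an
estimate with $p=4$, up to a factor $N^\epsilon$, by Chebyshev's inequality.

\section*{Appendix: Proof of Theorem \ref{red}}

We use the Littlewood--Paley theorem in the following form
\cite[Chapter XV]{Zy59}. Let $0=z_0<z_1<z_2<\cdots$ be integers with
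$z_{l+1}\ge2z_l$, and let $\Pi_l$ be the Fourier projection onto
$[z_{l-1},z_l)$. Then for $1<p<\infty$,
\[ \Big\|\sum_l\Pi_lf_l\Big\|_p
\le C_p\Big\|\Big(\sum_l|f_l|^2\Big)^{1/2}\Big\|_p, \]
where $C_p$ depends only on $p$. Real interpolation between $p=4$ and $p=8$
gives the same inequality in $L^{6,\infty}$. The spaces $L^2$ and
$L^{3,\infty}$ are normable, so we may apply the triangle inequality to
$\sum|f_l|^2$, up to an absolute constant. Consequently, for either choice of
$X$, if each $f_l$ has spectrum in $[z_{l-1},z_l)$, then
\begin{equation}\label{LP}\tag{A.1}
\Big\|\sum_lf_l\Big\|_X\lesssim\Big(\sum_l\|f_l\|_X^2\Big)^{1/2}.
\end{equation}

The space $X$ is itself normable. So we may treat the two monotone runs
separately and assume that the sequence is increasing. After a translation,
$b_1=0$. The last term contributes $1$ to the norm and can be ignored. Divide
the other terms into the balanced runs
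\[ \B_j=\{b_i:\ i<N,\ 2^j\le b_{i+1}-b_i<2^{j+1}\},\qquad j\ge0, \]
and discard the empty ones. Let $t_j$ be the term of the sequence that follows
$\max\B_j$. Then
\[ 2^j|\B_j|\le t_j\le2^{j+1}N,\qquad
\B_{j'}\subset[t_j,t_{j'})\quad\text{for }j<j'. \]

For $m\ge0$, let $J_m$ be the set of $j$ with $2^{-m-1}N<|\B_j|\le2^{-m}N$.
Then $|J_m|\le2^{m+1}$. If $j,j'\in J_m$ and $j'\ge j+m+3$, then
$t_{j'}\ge2^{j+2}N\ge2t_j$. So \eqref{LP} applies to the functions $F_{\B_j}$
as $j$ runs over the elements of $J_m$ in one residue class modulo $m+3$, with
the corresponding $t_j$ as endpoints. The sum of these functions has norm
$\lesssim A\,2^{m/2}(2^{-m}N)^\gamma$. Adding over the residue classes and over
$m$, we obtain
\[ \|F\|_X\lesssim AN^\gamma\sum_{m\ge0}(m+3)\,2^{-m(\gamma-1/2)}
\lesssim AN^\gamma, \]
because $\gamma>1/2$. \qed

\end{document}
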